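\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\RR{{\mathcal R}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\MM{{\mathcal M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\title[Invertibility of singular integrals]
{Invertibility of singular integrals modulo compact operators and Fredholm theory of the Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, the compactly supported non-atomic measures $\mu$ for which a bounded Clifford--Riesz transform is invertible on $L^2(\mu)$ modulo compact operators. They are exactly those comparable to the perimeter measure of a set. In the plane we go further, and characterize the Fredholm systems $aI+bC$ with bounded measurable coefficients, for every such measure with bounded Cauchy transform $C$.
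\end{abstract}

\section{Introduction}
Building on \cite{V}, Perfekt, Pott and Villarroya \cite{PPV} characterized endpoint compactness of Calder\'on--Zygmund operators. They deduced that, on certain Lipschitz graphs, a variant of the Cauchy integral differs from a Hilbert transform by a compact operator. Such results are useful because they make the Fredholm alternative available. The question behind them is therefore on which sets the Cauchy integral is invertible modulo compact operators.

The corresponding question for boundedness has been answered for curves \cite{D1}, for Ahlfors regular sets \cite{MMV,NToV1} and for general measures \cite{T,DT}, both for the Cauchy kernel and for the Riesz kernel of codimension one. Fredholm theory has not reached this generality. As far as we know, it has been developed only when the set is given in advance as a finite union of curves \cite{Si,GK,BK,BBKS} or as the boundary of a domain, where the Cauchy--Clifford integral has an explicit inverse \cite{HMMPT}.

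Here we assume nothing about the set except that the operator is bounded. Our first result, Theorem \ref{main}, says that the Fredholm property on $L^2$ forces the measure to be comparable to a perimeter measure. Thus, while boundedness detects the flatness of a set, invertibility detects its topology. The proof shows, through an index with values in $\mathbb Z/2$, that almost every broken line meets the set an even number of times. Our second result, Theorem \ref{factor}, extends Simonenko's factorization theorem from Carleson curves to general planar measures, which may be non-doubling and unrectifiable. Together the two results describe the measures with Fredholm Cauchy transform on each $L^p$, $1<p<\infty$. The second also shows that every compact Cauchy transform is a Volterra operator.

Section 2 contains the definitions, the results we quote and our statements. Theorem \ref{main} is proved in Section 3, and the planar results in Section 4.

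\section{Definitions and main results}
\subsection{Definitions and notation}
We work in $\R^d$, where $d=n+1\geq2$. We write $K(x)=x/|x|^d$ and $\omega=\HH^n(S^n)$. For rectifiable sets, the area formula and sets of finite perimeter we refer to \cite{AFP}. The reduced boundary of $\Omega$ is $\partial^*\Omega$.

\begin{definition}
A finite positive measure $\mu\neq0$ on $\R^d$ is admissible if it has compact support and no atoms, and the operators
$$
R_{j,\epsilon}u(x)=\int_{|x-y|>\epsilon}K_j(x-y)u(y)\,d\mu(y),\qquad 1\leq j\leq d,
$$
are bounded on $L^2(\mu)$ uniformly in $\epsilon>0$.
\end{definition}

From now on $\mu$ is admissible. We shall use the following known facts.
\begin{enumerate}
\item[(F1)] $\mu(B(x,r))\lesssim r^n$ for all $x$ and $r$ \cite[Part III]{D2}.
\item[(F2)] The $R_{j,\epsilon}$ are uniformly bounded on $L^p(\mu)$ for $1<p<\infty$ \cite{NTV}.
\item[(F3)] If $\HH^n(F)<\infty$ and the truncated Riesz transforms of $\HH^n|_F$ are uniformly bounded on $L^2(\HH^n|_F)$, then $F$ is $n$-rectifiable \cite{NToV2}.
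\item[(F4)] If $d=2$ and $u\in L^1(\mu)$, then $R_{j,\epsilon}u$ converges $\mu$-a.e. as $\epsilon\to0$. If $u\in L^p(\mu)$ with $1<p<\infty$, it also converges in $L^p(\mu)$ \cite[Chapters 2 and 8]{T}.
\end{enumerate}

Following \cite{MV}, we define $R_j$ on $L^p(\mu)$ as the weak limit of $R_{j,\epsilon}$. The limit exists by (F2), because for Lipschitz $u,v$ the integral
$$
\frac12\iint K_j(x-y)\big(u(y)v(x)-u(x)v(y)\big)\,d\mu(x)\,d\mu(y)
$$
converges absolutely by (F1). The operator $R_j$ is real and antisymmetric. For Lipschitz $\psi$, the commutator $[R_j,\psi]$ is the integral operator with kernel $K_j(x-y)(\psi(y)-\psi(x))$. It is compact on $L^2(\mu)$: the part with $|x-y|<\delta$ has norm $O(\delta)$ by Schur's test, and the rest has a bounded kernel.

The set where $\limsup_{r\to0}r^{-n}\mu(B(x,r))>0$ has $\sigma$-finite $\HH^n$ measure. By (F1), the restriction of $\mu$ to it can be written as $\theta\HH^n|_E$, where $E\subset\supp\mu$ is Borel and $0<\theta\lesssim1$. By (F3), applied to the sets $\{\theta>1/m\}$, the set $E$ is rectifiable. Hence, for $\mu$-a.e. $x$, the measures $\mu_{x,r}(A)=r^{-n}\mu(x+rA)$ converge weakly as $r\to0$ to
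\begin{equation}\label{tangent}
\sigma_x=\theta(x)\HH^n|_{L_x}\quad(x\in E),\qquad\qquad\sigma_x=0\quad(x\notin E),
\end{equation}
where $L_x$ is a hyperplane through the origin. The symbols $E$, $\theta$, $L_x$, $\sigma_x$ keep this meaning throughout.

\subsection{The Clifford--Riesz transform. The parity index}
Let $e_1,\dots,e_d$ be Hermitian operators on a finite-dimensional complex Hilbert space $V\neq0$, with $e_ie_j+e_je_i=2\delta_{ij}$. Put $e(x)=\sum x_je_j$.

\begin{definition}
The Clifford--Riesz transform of $\mu$ is the operator $\RR=\sum_je_jR_j$ on $L^p(\mu;V)$.
\end{definition}

It is skew-adjoint on $L^2(\mu;V)$. Whether it is Fredholm or invertible does not depend on $V$. Indeed, $V$ is a sum of irreducible Clifford modules, and any two of these are equivalent after possibly replacing every $e_j$ by $-e_j$. For $d=2$ we may take
$\RR=\left(\begin{smallmatrix}0&\overline C\\C&0\end{smallmatrix}\right)$, where $\overline C=R_1+iR_2$ and
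$$
Cu(z)=(R_1-iR_2)u(z)={\rm p.v.}\int\frac{u(w)}{z-w}\,d\mu(w)
$$
is the Cauchy transform.

The invariant that we need is due to Atiyah and Singer \cite{AS}.

\begin{lemma}\label{parity}
Let $B$ be a skew-adjoint operator, possibly unbounded, on a real Hilbert space. Let $A_t$, $0\leq t\leq1$, be a norm continuous family of bounded skew-adjoint operators such that every $B+A_t$ is Fredholm. Then the parity of $\dim\ker(B+A_t)$ is constant.
\end{lemma}
\begin{proof}
Fix $t_0$ and a small $\epsilon>0$. For $t$ near $t_0$, the spectral subspace of $i(B+A_t)$ for $(-\epsilon,\epsilon)$ has constant finite dimension and is invariant under conjugation. On it, $B+A_t$ is given by a real skew-symmetric matrix, whose rank is even.
\end{proof}

\subsection{Cauchy integrals and factorizations}
Let $d=2$. For $u\in L^1(\mu)$ put $\widehat u(z)=\int u(w)(z-w)^{-1}d\mu(w)$. This function is locally integrable in the plane, and $\bar\partial\widehat u=\pi u\mu$. Let $\KK^p$ be the space of functions $F=P+\widehat u$, with $P$ a polynomial in $z$ and $u\in L^p(\mu)$. Since $F$ determines $P$ and $u$, we may define, $\mu$-a.e.,
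$$
F_0=P+Cu,\qquad F_1=u.
$$
We call $P$ the polynomial part of $F$. The notation applies entrywise to vectors and matrices. Let $p'$ be the exponent conjugate to $p$.

\begin{definition}\label{deffactor}
Let $1<p<\infty$, and let $a,b$ be $N\times N$ matrices with entries in $L^\infty(\mu)$. A $p$-factorization of $(a,b)$ consists of $N\times N$ matrices $X\in\KK^p$, $Y\in\KK^{p'}$, $v\in L^{p'}(\mu)$ and integers $\kappa_1,\dots,\kappa_N$ such that
\begin{enumerate}
\item[(i)] $YX=I$, and $X(z)\,{\rm diag}(z^{-\kappa_j})$ tends to an invertible matrix as $z\to\infty$;
\item[(ii)] $Y_0=va$ and $Y_1=vb$;
\item[(iii)] the operator $Sf=X_0vf+X_1C(vf)$ is bounded on $L^p(\mu;\C^N)$.
\end{enumerate}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{main}
For an admissible measure $\mu$ on $\R^{n+1}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\RR$ is Fredholm on $L^2(\mu;V)$.
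\item[(b)] $\RR$ is invertible on $L^p(\mu;V)$ for some $p\in(1,\infty)$.
\item[(c)] $\RR$ is invertible on $L^p(\mu;V)$ for every $p\in(1,\infty)$.
\item[(d)] $\mu=\theta\HH^n|_{\partial^*\Omega}$, where $\Omega$ is a bounded set of finite perimeter and $\theta,\theta^{-1}\in L^\infty(\mu)$.
\end{enumerate}
In that case, if $\nu$ is the outer unit normal of $\Omega$,
\begin{equation}\label{inverse}
\RR^{-1}=\frac4{\omega^2}\,\frac{e(\nu)}\theta\,\RR\,\frac{e(\nu)}\theta.
\end{equation}
\end{theorem}

Since $\RR$ is skew-adjoint, (a) holds as soon as some compact perturbation of $\RR$ is bounded below. For uniformly rectifiable domains, formula \eqref{inverse} is known \cite{HMMPT}. The substance of the theorem is that (a) implies (d). For finite unions of smooth arcs, this amounts to the classical fact that an even number of arcs must meet at each node \cite{GK}.

On an Ahlfors $n$-regular set, boundedness of $\RR$ is equivalent to uniform rectifiability \cite{D2,NToV1}. So for such a compact set, \emph{$\RR$ is an isomorphism of $L^2$ if and only if the set is uniformly rectifiable and agrees $\HH^n$-a.e. with the reduced boundary of a bounded set.}

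\begin{theorem}\label{factor}
Let $\mu$ be an admissible measure on $\C$, and let $p,a,b$ be as in Definition \ref{deffactor}. The operator $T=aI+bC$ is Fredholm on $L^p(\mu;\C^N)$ if and only if $(a,b)$ has a $p$-factorization. In that case
$$
\dim\ker T=\sum_j\max(-\kappa_j,0),\qquad\dim\coker T=\sum_j\max(\kappa_j,0).
$$
Moreover, $S$ inverts $T$ modulo operators of finite rank, and $S=T^{-1}$ if all $\kappa_j$ vanish.
\end{theorem}

For $N=1$ we obtain the following at once. The measures with compact Cauchy transform are characterized in \cite{Pu}.

\begin{corollary}
A scalar Fredholm operator $aI+bC$ is injective or surjective. In particular, if $bC$ is compact on $L^p(\mu)$, then its spectrum is $\{0\}$.
\end{corollary}

In the plane, Theorem \ref{main} is completed by the next result, where $\triangle$ denotes symmetric difference.

\begin{theorem}\label{planar}
Let $\mu$ be an admissible measure on $\C$, and let $1<p<\infty$, $p\neq2$. Then $C$ is Fredholm on $L^p(\mu)$ if and only if
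$$
\mu=\theta\HH^1|_{\partial^*\Omega\triangle\Gamma},\qquad\theta,\theta^{-1}\in L^\infty(\mu),
$$
where $\Omega$ is a bounded set of finite perimeter and $\Gamma$ is a union of $m\geq0$ disjoint closed segments of positive length. The index is $m$ for $p<2$ and $-m$ for $p>2$.
\end{theorem}

\begin{remark}
We do not characterize the Fredholm property on $L^p$, $p\neq2$, when $d\geq3$, and we do not treat higher codimension.
\end{remark}

\section{Invertibility of the Clifford--Riesz transform}
The implication (a)$\Rightarrow$(d) can be viewed as a measure-theoretic form of the Atiyah--Bott obstruction \cite{AB}. To compute the parity index we localize by a large potential, an idea of Witten \cite{W}, and we border the operator as in a Grushin problem \cite{SZ}. Since no regularity of the set is available, the localization has to be carried out at Lebesgue points.

Fix a smooth radial function $0\leq\chi\leq1$, equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. We use the same letter for such a function on $\R^n$. Write $R_j=R_j^{<t}+R_j^{>t}$, where $R_j^{>t}$ has kernel $K_j^{>t}(x-y)$ and $K_j^{>t}(x)=K_j(x)(1-\chi(x/t))$. Both parts are antisymmetric. For Lipschitz $\psi$ and $\mu$-a.e. $x$,
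\begin{equation}\label{near}
|R_j^{<t}\psi(x)-\psi(x)R_j^{<t}1(x)|\leq{\rm Lip}(\psi)\int_{B(x,t)}\frac{d\mu(y)}{|x-y|^{n-1}}\lesssim t\,{\rm Lip}(\psi).
\end{equation}
The left side vanishes outside the $t$-neighbourhood of $\supp\psi$. Unlabelled norms and inner products are those of $L^2(\mu)$.

We call $x\in\supp\mu$ \emph{regular} if \eqref{tangent} holds at $x$ and $x$ is a Lebesgue point, in the $L^2(\mu)$ sense, of every $R_j1$. Almost every point is regular.

\subsection{Blow-ups}
Let $x\in E$ be regular and $\sigma=\sigma_x$. Let $R_j^\sigma$ and $\RR^\sigma$ be the Riesz and Clifford--Riesz transforms of $\sigma$. The latter is the Fourier multiplier on $L_x$ with symbol
\begin{equation}\label{symbol}
-\tfrac i2\,\omega\,\theta(x)\,e(\eta/|\eta|),\qquad\eta\in L_x.
\end{equation}
Put $J_rg(y)=r^{-n/2}g((y-x)/r)$. Then $\|J_rg\|\to\|g\|_{L^2(\sigma)}$ for $g\in C_c(\R^d)$.

\begin{definition}
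Let $(u_r)$ be bounded in $L^2(\mu)$, where $r$ runs through a sequence tending to $0$. It has profile $u\in L^2(\sigma)$ at $x$ if $\langle u_r,J_rg\rangle\to\langle u,g\rangle_{L^2(\sigma)}$ for all $g\in C_c(\R^d)$.
\end{definition}

By a diagonal argument, every bounded sequence has a subsequence with a profile.

\begin{lemma}\label{blowup}
If $u_r$ has profile $u$ at $x$, then $R_ju_r$ has profile $R_j^\sigma u$ at $x$.
\end{lemma}
\begin{proof}
By antisymmetry and density, it suffices to prove that $\langle u_r,R_jJ_rg\rangle\to\langle u,R_j^\sigma g\rangle_{L^2(\sigma)}$ for $g\in C_c^\infty(\R^d)$. Fix $0<\delta<1$.

We have $R_j^{>\delta r}J_rg=J_rh_r$, where $h_r=K_j^{>\delta}*(g\mu_{x,r})$. These functions converge locally uniformly to $h^\delta=K_j^{>\delta}*(g\sigma)$, and $|h_r(z)|\lesssim_\delta(1+|z|)^{-n}$. By (F1), their tails are uniformly small in $L^2(\mu_{x,r})$. Hence $\langle u_r,J_rh_r\rangle\to\langle u,h^\delta\rangle_{L^2(\sigma)}$. Since $h^\delta\to R_j^\sigma g$ in $L^2(\sigma)$ as $\delta\to0$, it remains to show that
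\begin{equation}\label{small}
\limsup_{r\to0}\|R_j^{<\delta r}J_rg\|\lesssim\delta,
\end{equation}
with a constant independent of $\delta$.

Put $w_r=R_j^{<\delta r}1=R_j1-R_j^{>\delta r}1$. By \eqref{near}, $R_j^{<\delta r}J_rg$ differs from $w_rJ_rg$ by $O(\delta)$ in norm. The function
$$
R_j^{>\delta r}1(x+rz)-R_j^{>\delta r}1(x)=\int\big(K_j^{>\delta}(z-y)-K_j^{>\delta}(-y)\big)\,d\mu_{x,r}(y)
$$
converges, locally uniformly in $z$, to the same integral against $\sigma$, because the integrand is $O(|y|^{-n-1})$ at infinity. The limit vanishes at $z=0$ and has zero derivative along $L_x$, so it vanishes on $L_x$. As $x$ is a Lebesgue point of $R_j1$, there are therefore constants $c_r$ with
$$
\int_{B(x,Mr)}|w_r-c_r|^2\,d\mu=o(r^n)\qquad\text{for every }M.
$$
Let $\psi=\chi((\cdot-x)/r)$. From $\langle R_j^{<\delta r}\psi,\psi\rangle=0$ and \eqref{near} we get $|\int\psi^2w_r\,d\mu|\lesssim\delta r^n$. Since $\theta(x)>0$, this gives $\limsup|c_r|\lesssim\delta$, and \eqref{small} follows.
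\end{proof}

\subsection{Necessity: the density}
If (a) holds, there is $c_0>0$ such that
\begin{equation}\label{lower}
\|\RR u_k\|\geq c_0\|u_k\|-o(1)\qquad\text{whenever }u_k\to0\text{ weakly}.
\end{equation}

\begin{proposition}\label{density}
If {\rm(a)} holds, then $\mu=\theta\HH^n|_E$ and $\theta\geq2c_0/\omega$ almost everywhere. In particular $\HH^n(E)<\infty$.
\end{proposition}
\begin{proof}
Suppose that $\mu(\R^d\setminus E)>0$. At $\mu$-a.e. $x$ we have $\liminf_{r\to0}r^{-d}\mu(B(x,r))>0$. So we can find a regular point $x$ with $\mu(B(x,r))=o(r^n)$, and a sequence $r\to0$ along which $\mu(B(x,2r))\leq4^{d+1}\mu(B(x,r/2))$. Let $B=B(x,2r)$ and $\psi=\chi((\cdot-x)/r)$, so that $\|\psi\|^2\approx\mu(B)$.

First, $|R_j^{>r}\psi(y)|\lesssim\mu(B)(r+|y-x|)^{-n}$. Hence
$$
\|R_j^{>r}\psi\|^2\lesssim\mu(B)^2r^{-n}=o(\|\psi\|^2).
$$
Second, for $t=r$ and any $0<\delta<1$, the middle term of \eqref{near} is bounded on $B$ by a constant times $\delta+\delta^{1-n}r^{-n}\mu(B(x,3r))$. So it tends to $0$ uniformly on $B$. Third, the oscillation of $R_j^{>r}1$ on $B$ is at most a constant times
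$$
r\int(r+|y-x|)^{-n-1}\,d\mu(y),
$$
which tends to $0$.

Since $x$ is a Lebesgue point of $R_j1$, these three facts give $\|R_j\psi-c_r\psi\|=o(\|\psi\|)$ for some constants $c_r$. As $\langle R_j\psi,\psi\rangle=0$, we have $c_r\to0$. Thus $\|R_j\psi\|=o(\|\psi\|)$ for all $j$. This contradicts \eqref{lower}, since $\psi/\|\psi\|\to0$ weakly.

Now let $x\in E$ be regular and $g\in C_c(\R^d;V)$. The sequence $J_rg$ is weakly null and has profile $g$. Using Lemma \ref{blowup} twice, and then \eqref{symbol},
$$
\|\RR J_rg\|^2=-\langle\RR^2J_rg,J_rg\rangle\longrightarrow\big(\omega\theta(x)/2\big)^2\|g\|_{L^2(\sigma)}^2.
$$
So $\omega\theta(x)/2\geq c_0$ by \eqref{lower}.
\end{proof}

\subsection{A model operator}
We now choose the Clifford module. Let $W$ be the real exterior algebra of $\R^n$. Let $\varepsilon_k$ be exterior multiplication by the $k$-th basis vector, and $\iota_k$ its adjoint. Put
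$$
e_k=\varepsilon_k+\iota_k,\qquad f_k=\varepsilon_k-\iota_k\quad(1\leq k\leq n),\qquad e_d=(-1)^{\deg}.
$$
These $2n+1$ operators anticommute in pairs. The $e_j$ are symmetric with square $1$, and the $f_k$ are skew-symmetric with square $-1$. For $t\in\R^n$ write $f(t)=\sum t_kf_k$. We take $V=W\otimes\C$. Then $\RR$ is the complexification of a skew-adjoint operator on the real space $L^2(\mu;W)$, which we also call $\RR$.

\begin{lemma}\label{model}
Let $\sigma$ be a positive multiple of $\HH^n$ on a hyperplane $L$ through the origin, and let $P:L\to\R^n$ be a linear isomorphism. The kernel of the skew-adjoint operator $\RR^\sigma+f(Py)$ on $L^2(\sigma;W)$, with domain $\{u:|y|u\in L^2(\sigma;W)\}$, has finite odd dimension.
\end{lemma}
\begin{proof}
Take the Fourier transform in the coordinates $t=Py$. By \eqref{symbol}, the operator becomes $iH_m$, with domain the Sobolev space $H^1$, where
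$$
H_m=\sum_kf_k\partial_k+e(m(\xi)),\qquad m(\xi)=\lambda\frac{A\xi}{|A\xi|}.
$$
Here $\lambda>0$, and $A=-P^*:\R^n\to\R^{n+1}$ is injective. For every bounded odd $m:\R^n\to\R^{n+1}$, the operator $iH_m$ commutes with the conjugation $u(\xi)\mapsto\overline{u(-\xi)}$. So Lemma \ref{parity} applies to uniformly continuous deformations of $m$ through such maps, as long as $H_m$ stays Fredholm.

For smooth $m$ with bounded gradient,
$$
H_m^2=-\Delta+|m|^2+\sum_kf_k\,e(\partial_km).
$$
A bounded change of $m$ on a compact set is a relatively compact perturbation of $H_m$. Hence $H_m$ is Fredholm whenever $m$ is bounded and, outside a compact set, is smooth with $|m|^2-\sum_k|\partial_km|\geq c>0$.

The injective linear maps $\R^n\to\R^{n+1}$ form a path connected set. So we may deform $m$ to $\lambda(\xi/|\xi|,0)$, and then make $\lambda$ large. Next we deform it linearly to $\lambda(\tanh\xi_1,\dots,\tanh\xi_n,0)$. Along this last path, $m(\xi)\cdot(\xi,0)\gtrsim\lambda|\xi|$ and $|\nabla m|\lesssim\lambda$ for $|\xi|\geq1$. So all the operators are Fredholm.

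At the end of the path, $H_m=\sum_kH_k$ with
$$
H_k=\varepsilon_k(\partial_k+\lambda\tanh\xi_k)+\iota_k(-\partial_k+\lambda\tanh\xi_k).
$$
The $H_k$ are symmetric and anticommute, so $\|H_mu\|_2^2=\sum_k\|H_ku\|_2^2$. If $H_ku=0$, then each component of $u$ containing the $k$-th basis vector is proportional, as a function of $\xi_k$, to $(\cosh\xi_k)^\lambda$. Being square integrable, it vanishes. The kernel is therefore spanned by the $0$-form $\prod_k(\cosh\xi_k)^{-\lambda}$.
\end{proof}

\subsection{Necessity: parity of the fibres}
The next proposition is the main step.

\begin{proposition}\label{even}
Assume {\rm(a)}. Let $\varphi:\R^{n+1}\to\R^n$ be Lipschitz and differentiable $\mu$-a.e. Then, for Lebesgue almost every $a\in\R^n$, the set $E\cap\varphi^{-1}(a)$ has a finite even number of points.
\end{proposition}
\begin{proof}
1) \emph{The global index.} For a Lipschitz map $\Psi:\R^d\to\R^n$, consider the bounded skew-adjoint operator $B_\Psi=\RR+f(\Psi)$ on $L^2(\mu;W)$. The operator $A_\Psi=\RR f(\Psi)+f(\Psi)\RR$ has kernel
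\begin{equation}\label{anti}
e(K(x-y))\,f(\Psi(y)-\Psi(x)),
\end{equation}
so it is compact. Since $B_\Psi^*B_\Psi=\RR^*\RR+|\Psi|^2-A_\Psi$, the operator $B_\Psi$ is Fredholm. It is injective if $\Psi$ is a non-zero constant. By Lemma \ref{parity},
\begin{equation}\label{global}
\dim\ker B_\Psi\ \text{ is even for every Lipschitz }\Psi.
\end{equation}

2) \emph{Choice of $a$.} We have $\mu=\theta\HH^n|_E$ with $\HH^n(E)<\infty$. By the area formula, for almost every $a$ the fibre $E\cap\varphi^{-1}(a)$ is a finite set $\{x_1,\dots,x_k\}$ of regular points, at each of which $P_i=d\varphi(x_i)$ exists and is invertible on $L_{x_i}$. Write $\sigma_i=\sigma_{x_i}$ and $U_r=\varphi^{-1}(B(a,r))$.

The area formula also shows that the part of $\mu$ where the tangential Jacobian vanishes has a singular image under $\varphi$. The image of the rest has density $\sum_i\theta(x_i)/|\det(P_i|_{L_{x_i}})|$ at $a$. By the differentiation theorem, for almost every $a$,
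\begin{equation}\label{tube}
\lim_{r\to0}r^{-n}\mu(U_r)=\sum_i\sigma_i\{y:|P_iy|<1\}.
\end{equation}
Fix such an $a$. Given $M$, choose $M'$ so large that $B(0,M'/2)$ contains all the sets $\{y\in L_{x_i}:|P_iy|\leq M\}$. By \eqref{tangent},
$$
r^{-n}\mu(U_{Mr}\cap B(x_i,M'r))\to\sigma_i\{y:|P_iy|<M\}.
$$
Comparing with \eqref{tube}, we obtain
\begin{equation}\label{rest}
\mu\Big(U_{Mr}\setminus\bigcup_iB(x_i,M'r)\Big)=o(r^n).
\end{equation}
We suppose that $k$ is odd and derive a contradiction.

3) \emph{Approximate null vectors with vanishing profiles.} Put $\Psi_r=(\varphi-a)/r$ and $B_r=B_{\Psi_r}$. Let $B^i=\RR^{\sigma_i}+f(P_iy)$. By Lemma \ref{model}, the number $m=\sum_i\dim\ker B^i$ is odd. For each $i$, choose functions $g_{il}\in C_c(\R^d;W)$ whose orthogonal projections onto $\ker B^i$ form a basis of that space. Define
$$
G_r:\R^m\to L^2(\mu;W),\qquad G_r\alpha=\sum_{i,l}\alpha_{il}J_r^ig_{il},
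$$
where $J_r^i$ is the rescaling at $x_i$. The operators
$$
\begin{pmatrix}B_r&tG_r\\-tG_r^*&0\end{pmatrix},\qquad0\leq t\leq1,
$$
on $L^2(\mu;W)\oplus\R^m$ are skew-adjoint and Fredholm. At $t=0$ the kernel has odd dimension, by \eqref{global}. So the same holds at $t=1$, and there are $u_r,\alpha_r$ with
\begin{equation}\label{null}
B_ru_r+G_r\alpha_r=0,\qquad G_r^*u_r=0,\qquad\|u_r\|^2+|\alpha_r|^2=1.
\end{equation}
Since $\RR$ and $G_r$ are uniformly bounded, it follows that
\begin{equation}\label{moment}
\int|\Psi_r|^2|u_r|^2\,d\mu\lesssim1.
\end{equation}

Pass to a sequence $r\to0$ along which $\alpha_r\to\alpha$ and $u_r$ has a profile $u^i$ at each $x_i$. Since $\Psi_r(x_i+ry)\to P_iy$ locally uniformly, \eqref{moment} shows that $f(P_iy)u^i$ belongs to $L^2(\sigma_i;W)$ and is the profile of $f(\Psi_r)u_r$. By Lemma \ref{blowup} and \eqref{null},
$$
B^iu^i+\sum_l\alpha_{il}g_{il}=0,\qquad\langle u^i,g_{il}\rangle_{L^2(\sigma_i)}=0.
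$$
Projecting the first equation onto $\ker B^i$ gives $\alpha=0$. Then $u^i\in\ker B^i$, and the second equation gives $u^i=0$. We have shown that
\begin{equation}\label{escape}
\|u_r\|\to1,\qquad\|B_ru_r\|\to0,\qquad u_r\text{ has profile }0\text{ at every }x_i.
\end{equation}

4) \emph{The cross term.} Fix $M\geq2$, and put $\eta_r=\chi(\Psi_r/M)$ and $A_r=A_{\eta_r\Psi_r}$. We claim that
\begin{equation}\label{cross}
\langle A_ru_r,u_r\rangle\to0.
\end{equation}
By \eqref{anti}, the kernel of $A_r$ is $O\big(|x-y|^{-n}\min(1,|x-y|/r)\big)$, and it vanishes unless $x$ or $y$ lies in $U_{Mr}$. For small $\delta>0$, split it into three parts using the factors $\chi((x-y)/\delta r)$, $1-\chi(\delta(x-y)/r)$ and what remains. The first part has operator norm $O(\delta)$, by Schur's test. The second has Hilbert--Schmidt norm $O(\delta^{n/2})$, by (F1) and \eqref{tube}.

For fixed $\delta$, the third kernel is $O(r^{-n})$ and is supported in $U_{M_1r}\times U_{M_1r}$ for some $M_1$. Let $M'$ correspond to $M_1$ in \eqref{rest}, and put $\zeta_r=\sum_i\chi((\cdot-x_i)/2M'r)$. By \eqref{tube} and \eqref{rest}, multiplying the kernel by $\zeta_r(x)\zeta_r(y)$ changes it by $o(1)$ in Hilbert--Schmidt norm. For small $r$, the resulting kernel is a sum of $k$ pieces, one near each $(x_i,x_i)$. After rescaling at $x_i$ and multiplying by $r^n$, each piece converges uniformly, on a fixed compact support, to a continuous kernel. That kernel is a uniform limit of finite sums of tensor products of continuous functions with a common compact support. Since all profiles vanish, the third part contributes $o(1)$. Letting $\delta\to0$ proves \eqref{cross}.

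5) \emph{The contradiction.} By \eqref{escape}, $\RR u_r=-f(\Psi_r)u_r+o(1)$ in norm. By skew-adjointness,
$$
\langle A_ru_r,u_r\rangle=-2\langle\RR u_r,\eta_rf(\Psi_r)u_r\rangle=2\int\eta_r|\Psi_r|^2|u_r|^2\,d\mu+o(1).
$$
So the last integral tends to $0$, for every $M\geq2$. This has two consequences. First, $\|1_{U_r}\RR u_r\|\to0$. Second, using \eqref{moment} and letting $M\to\infty$,
$$
\|u_r-1_{U_{\epsilon r}}u_r\|\to0\qquad\text{for every }\epsilon>0.
$$
In particular $u_r\to0$ weakly.

For $\epsilon<1/2$, the distance from $U_{\epsilon r}$ to the complement of $U_r$ is at least a fixed multiple of $r$. Hence the Hilbert--Schmidt norm of $(1-1_{U_r})\RR1_{U_{\epsilon r}}$ is at most a constant times $(r^{-n}\mu(U_{\epsilon r}))^{1/2}\lesssim\epsilon^{n/2}$. Altogether $\limsup\|\RR u_r\|\lesssim\epsilon^{n/2}$, and so $\|\RR u_r\|\to0$. Since $\|u_r\|\to1$, this contradicts \eqref{lower}.
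\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(d)}]
For a unit vector $v$, let $N_v(x)$ be the number of points of $E$ on the ray $\{x+tv:t>0\}$. This function is Lebesgue measurable, and it is finite a.e. because $\HH^n(E)<\infty$.

Let $v\neq w$ be unit vectors, and choose a linear form $\ell$ with $\ell(v)>0>\ell(w)$. For all but countably many $s$, the hyperplane $\Pi_s=\{\ell=s\}$ is $\mu$-null. Let $\varphi$ be the projection onto $\Pi_s$, taken along $v$ on $\{\ell\geq s\}$ and along $w$ on $\{\ell\leq s\}$. Its fibre over $a$ consists of the two rays from $a$ with directions $v$ and $w$. By Proposition \ref{even}, $N_v+N_w$ is even $\HH^n$-a.e. on $\Pi_s$. By Fubini's theorem it is even a.e. in $\R^d$. So the set
$$
\Omega=\{x:N_v(x)\text{ is odd}\}
$$
does not depend on $v$, up to null sets. If $x$ lies outside a closed ball containing $E$, then $N_v(x)=0$ for some $v$ in a fixed countable dense set of directions. Hence we may take $\Omega$ bounded.

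On almost every line parallel to $v$, the function $1_\Omega$ is a.e. equal to a step function whose jumps are exactly the points of $E$ on that line. By slicing and the area formula, $\partial_v1_\Omega$ is a finite measure and
$$
|\partial_v1_\Omega|=|\nu_E\cdot v|\,\HH^n|_E,
$$
where $\nu_E(x)$ is a unit normal to $L_x$. Letting $v$ run through a basis, we see that $\Omega$ has finite perimeter, and that $|\nabla1_\Omega|=\HH^n|_{\partial^*\Omega}$ is comparable to $\HH^n|_E$. Thus $E=\partial^*\Omega$ up to an $\HH^n$-null set. Together with Proposition \ref{density}, this is (d).
\end{proof}

\subsection{Sufficiency: the inversion formula}
Assume (d). Let $D=\sum e_j\partial_j$, and for $u\in L^p(\mu;V)$ put $F[u]=\omega^{-1}e(K)*(u\mu)$. Since $D^2=\Delta$, this is the only locally integrable solution of $DF=u\mu$ that vanishes at infinity. Put
$$
s=2\cdot1_\Omega-1,\qquad Qu=-\frac2\omega\,\frac{e(\nu)}\theta\,\RR u.
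$$
Let $\phi_\epsilon$ be a smooth, non-negative, compactly supported radial approximate identity, and let $F_\epsilon=\phi_\epsilon*F[u]$. Then
$$
D(sF_\epsilon)=s\,\phi_\epsilon*(u\mu)-2e(\nu)F_\epsilon\,\HH^n|_{\partial^*\Omega}.
$$
Tested against $g\in C_c^\infty(\R^d)$, the first term equals $\int\phi_\epsilon*(sg)\,u\,d\mu$. This tends to $0$ by dominated convergence, because $\Omega$ blows up to a half-space at each point of $\partial^*\Omega$.

By Newton's theorem, $\phi_\epsilon*K(x)=K(x)\int_{|y|<|x|}\phi_\epsilon$, which is an average of sharp truncations of $K$. Hence $\omega F_\epsilon\to\RR u$ weakly in $L^p(\mu;V)$. In the limit $D(sF[u])=(Qu)\mu$, that is, $sF[u]=F[Qu]$. As $s^2=1$, we get $Q^2=I$. This proves (c) and \eqref{inverse}.

Clearly (c) implies (b). If (b) holds, then $\RR$ is also invertible on $L^{p'}$, by duality. One of the spaces $L^p$, $L^{p'}$ contains the other, so the two inverses agree on the smaller one. By interpolation $\RR$ is invertible on $L^2$, which gives (a). The proof of Theorem \ref{main} is complete. \qed

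\section{Singular integral equations for the Cauchy transform}
Now let $d=2$. Put $h=\pi i\theta\bar\tau$ on $E$, where $\tau(x)$ is a measurable unit vector in $L_x$, and put $h=0$ off $E$.

On a curve, the theory rests on the multiplicativity of the two boundary values $F_0\pm hF_1$. Where $h=0$ these values coincide and no longer determine $F_1$. The pair $(F_0,F_1)$ still obeys a product rule, and this is enough. For the first identity below, compare the quadratic identity for Cauchy transforms in \cite{MPV}. The second comes from a form of the Plemelj formulas (see \cite[Chapter 8]{T}).

\begin{lemma}\label{product}
Let $1<p<\infty$, $F\in\KK^p$ and $G\in\KK^{p'}$. Then $FG\in\KK^1$ and
$$
(FG)_1=F_0G_1+F_1G_0,\qquad(FG)_0=F_0G_0+h^2F_1G_1.
$$
\end{lemma}
\begin{proof}
If $P$ is a polynomial, then so is $P\widehat u-\widehat{Pu}$. So, for the membership in $\KK^1$ and the first identity, it is enough to show that $\widehat u\,\widehat v=\widehat g$, where $u\in L^p$, $v\in L^{p'}$ and $g=uCv+vCu$. Integrate
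$$
\frac1{(z-x)(z-y)}=\frac1{x-y}\Big(\frac1{z-x}-\frac1{z-y}\Big)
$$
against $u(x)v(y)\,d\mu(x)\,d\mu(y)$ over $|x-y|>\epsilon$. As $\mu$ has no atoms, the left side tends to $\widehat u(z)\widehat v(z)$ for a.e. $z$. By (F4), the right side tends to $\widehat g$ in $L^1_{\rm loc}(\C)$.

Next we claim that, for $F\in\KK^1$ and $\mu$-a.e. $x$,
\begin{equation}\label{plemelj}
F(x+r\zeta)\longrightarrow F_0(x)+h(x)F_1(x)s_x(\zeta)\quad\text{in }L^1_{\rm loc}(d\zeta)\text{ as }r\to0.
\end{equation}
Here $s_x(\zeta)=-{\rm sign\,Im}(\overline{\tau(x)}\zeta)$, with $\tau=1$ off $E$. We may assume that $F=\widehat u$. Let $x$ be a Lebesgue point of $u$ at which \eqref{tangent} holds and $Cu(x)$ exists. The blow-ups $\lambda_r$ of $u\mu$ at $x$ converge weakly to $u(x)\sigma_x$, and $|\lambda_r|(B(0,M))\lesssim_xM$. For $M>2|\zeta|$,
$$
\widehat u(x+r\zeta)=\int_{|w|\leq M}\frac{d\lambda_r(w)}{\zeta-w}+\int_{|y-x|>Mr}\frac{u(y)\,d\mu(y)}{x-y}+O\Big(\frac{|\zeta|}M\Big).
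$$
As $r\to0$, the second term tends to $Cu(x)$. The first tends in $L^1_{\rm loc}$ to $u(x)\int_{|w|\leq M}(\zeta-w)^{-1}d\sigma_x(w)$, which in turn tends to $u(x)h(x)s_x(\zeta)$ as $M\to\infty$. This proves \eqref{plemelj}.

Apply \eqref{plemelj} to $F$, $G$ and $FG$. Local convergence in measure is preserved by products, so
$$
(FG)_0\pm h(FG)_1=(F_0\pm hF_1)(G_0\pm hG_1).
$$
Averaging over the two signs gives the second identity.
\end{proof}

The lemma applies equally to products of matrices. Where $h\neq0$, condition (ii) of Definition \ref{deffactor} reads $Y_\pm=v(a\pm hb)$, with $Y_\pm=Y_0\pm hY_1$. This gives the usual factorization $(a+hb)^{-1}(a-hb)=Y_+^{-1}Y_-$. Our construction of $X$ follows the classical construction of canonical solutions on curves (see \cite{Si,BK}), but it uses no uniqueness theorem for boundary values.

\begin{proof}[Proof of Theorem \ref{factor}]
For a column $F\in\KK^1$ put $\Lambda F=aF_1+bF_0$. Then $\Lambda\widehat u=Tu$ and $\Lambda(zF)=z\Lambda F$. The transpose of $T$ acts on rows by $T^tw=wa-C(wb)$.

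Let $\MM=\{F\in\KK^p:\Lambda F=0\}$. Let $\MM'$ be the space of pairs of rows $(G,w)\in\KK^{p'}\times L^{p'}$ with $G_0=wa$ and $G_1=wb$. Both spaces are stable under multiplication by $z$. Their elements with $F$, respectively $G$, vanishing at infinity correspond to $\ker T$ and $\ker T^t$. By Lemma \ref{product},
\begin{equation}\label{pairing}
(GF)_1=w\,\Lambda F\qquad\text{for }(G,w)\in\MM',\ F\in\KK^p.
\end{equation}

1) \emph{Consequences of {\rm(i)} and {\rm(ii)}.} Applying Lemma \ref{product} to $YX=I$ gives $v\Lambda X=0$ and $v(aX_0+h^2bX_1)=I$. So $v$ is invertible a.e., and
\begin{equation}\label{Xeq}
\Lambda X=0,\qquad aX_0+h^2bX_1=v^{-1}.
\end{equation}
Applying it to $XY=I$ gives $X_0Y_0+h^2X_1Y_1=I$ and $X_0Y_1+X_1Y_0=0$. For $F\in\KK^p$, let $P_F$ be the polynomial part of $YF$. By \eqref{pairing} and Lemma \ref{product},
$$
Y_0F_1+Y_1F_0=v\Lambda F,\qquad Y_0F_0+h^2Y_1F_1=P_F+C(v\Lambda F).
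$$
Multiplying on the left by $X_0$ and $X_1$ respectively and adding, we obtain
\begin{equation}\label{left}
F_1=S\Lambda F+X_1P_F.
\end{equation}

2) \emph{Sufficiency.} For $F=\widehat u$, the polynomial $P_F$ depends linearly on finitely many moments of $u$. So $I-ST$ has finite rank, by \eqref{left}.

For bounded $f$, let $F=X\,\widehat{vf}\in\KK^1$, with polynomial part $Q_f$. Lemma \ref{product} gives $F_1=Sf$ and $F_0=X_0C(vf)+h^2X_1vf$. By \eqref{Xeq}, $\Lambda F=f$, that is, $TSf=f-bQ_f$. Since $Q_f$ depends linearly on finitely many moments of $vf$, this identity extends to $L^p$, and $I-TS$ has finite rank. Hence $T$ is Fredholm. If all $\kappa_j$ vanish, then $P_{\widehat u}=Q_f=0$ and $S=T^{-1}$.

By \eqref{pairing} and \eqref{Xeq}, $\MM$ consists of the functions $XP$ with $P$ a polynomial column. Such a function vanishes at infinity if and only if $\deg P_j<-\kappa_j$ for all $j$. Likewise, if $(G,w)\in\MM'$, then $Q=GX$ is a polynomial row and $Q=(GX)_0=wv^{-1}$. So $\MM'$ consists of the pairs $(QY,Qv)$, and $QY$ vanishes at infinity if and only if $\deg Q_j<\kappa_j$ for all $j$. The two dimension formulas follow.

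3) \emph{Necessity.} Let $T$ be Fredholm. Suppose that $F\in\MM$ vanishes identically near infinity. Then $z^kF_1\in\ker T$ for all $k\geq0$. So $F_1$ is annihilated by a non-zero scalar polynomial, and $F=0$ because $\mu$ has no atoms. In the same way, if $(G,w)\in\MM'$ and $G$ vanishes identically near infinity, then $(G,w)=0$.

For $k\geq0$, let $\KK_k^p$ be the Banach space of columns in $\KK^p$ whose polynomial part has degree at most $k$. The operator $\Lambda:\KK_k^p\to L^p$ is Fredholm of index $\ind T+N(k+1)$. Suppose that $w$ annihilates its range for every $k$. Then $T^tw=0$ and all the moments $\int z^kwb\,d\mu$ vanish. So $(\widehat{wb},w)\in\MM'$ and $\widehat{wb}$ vanishes near infinity, whence $w=0$. The annihilators are finite-dimensional and decrease with $k$, so $\Lambda:\KK_k^p\to L^p$ is onto for large $k$.

For $k\in\mathbb Z$, let $\MM_k$ consist of the $F\in\MM$ that are $O(|z|^k)$ at infinity. We have shown that
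$$
\dim\MM_k=\ind T+N(k+1)\qquad\text{for large }k.
$$
Also $\bigcap_k\MM_k=0$, so $\MM_k=0$ for very negative $k$. Let $V_k\subset\C^N$ be the space of coefficients of $z^k$ in the expansions at infinity of the elements of $\MM_k$. These spaces increase with $k$, and $\dim V_k=\dim\MM_k-\dim\MM_{k-1}$. So they form a flag going from $0$ to $\C^N$.

Choose a basis adapted to this flag, whose $j$-th vector first appears in $V_{\kappa_j}$. Let the $j$-th column of $X$ be an element of $\MM_{\kappa_j}$ with that vector as leading coefficient. Then $X\,{\rm diag}(z^{-\kappa_j})$ has an invertible limit at infinity. Summing $\dim V_k=\#\{j:\kappa_j\leq k\}$ over $k$ gives $\sum_j\kappa_j=-\ind T$.

The same reasoning applies to $\MM'$. Through $G=Q+\widehat{wb}$, its elements with $G=O(|z|^k)$ correspond to the kernel of $(Q,w)\mapsto T^tw-Q$, where $\deg Q\leq k$. This map is onto for large $k$: a function $u$ annihilating all the ranges satisfies $Tu=0$, and $\widehat u$ vanishes near infinity, so $u=0$. We obtain matrices $Y,v$ satisfying (ii), such that ${\rm diag}(z^{-\kappa_j'})\,Y$ has an invertible limit at infinity and $\sum_j\kappa_j'=-\ind T^t=\ind T$.

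By \eqref{pairing}, $YX$ is a polynomial matrix. Its determinant has a finite non-zero limit at infinity, so it is constant. Hence $(YX)^{-1}$ is a polynomial matrix. Multiplying $Y$ and $v$ by it on the left preserves (ii) and yields (i). Finally, for large $k$ the map $\Lambda:\KK_k^p\to L^p$ has a bounded right inverse, and $F\mapsto F_1-X_1P_F$ is bounded from $\KK_k^p$ to $L^p$. So (iii) follows from \eqref{left}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Since $C^t=-C$, we may assume that $p>2$. We apply Theorem \ref{factor} with $N=1$, $a=0$ and $b=1$.

Suppose that $C$ is Fredholm. By \eqref{Xeq}, $X_0=0$ and $h^2X_1v=1$. In particular $h\neq0$ a.e., so $\mu=\theta\HH^1|_E$. Let $A$ be a set on which $X_1$ and $v$ are bounded. Let $x\in A\cap E$ be regular and a Lebesgue point of $1_AX_1$ and $1_Av$. By Lemma \ref{blowup}, $1_AS(1_AJ_rg)$ has profile $h(x)^{-2}C^{\sigma_x}g$ at $x$, where $C^{\sigma_x}$ is the Cauchy transform of $\sigma_x$. Pairing with $J_rg'$ and using H\"older's inequality, we find that $h(x)^{-2}C^{\sigma_x}$ has norm at most $\|S\|$ on $L^p(\sigma_x)$. Up to a unimodular factor, $C^{\sigma_x}$ is $|h(x)|$ times the Hilbert transform, whose norm is at least $1$. Hence $\pi\theta=|h|\geq\|S\|^{-1}$ a.e., and $\HH^1(E)<\infty$.

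Since $X\in\KK^2$ and $(X^2)_1=2X_0X_1=0$, the function $q=X^2$ is a polynomial. Its degree is $2m$, where $m=\kappa_1=-\ind C$. Moreover, $q=(X^2)_0=h^2X_1^2$ $\mu$-a.e. As $\mu$ has no atoms, the integral of $|Y|=|q|^{-1/2}$ over $B(z_0,r)$ with respect to area is $o(r)$, for every $z_0$. So the zeros of $q$ are simple.

Join the zeros in pairs by $m$ disjoint segments, with union $\Gamma$. Let $\sqrt q$ be the branch on $\C\setminus\Gamma$ that equals $X$ near infinity. Then $X=s\sqrt q$, where $s=1-2\cdot1_\Omega$ and $\Omega$ is bounded. On a disc $U$ free of zeros, write $X=s_U\rho_U$, where $\rho_U$ is a holomorphic square root of $q$ and $s_U=\pm1$. We have $\bar\partial s_U=\pi X_1\mu/\rho_U$, and therefore
$$
|\nabla s_U|=2|\bar\partial s_U|=2\pi|h|^{-1}\mu=2\HH^1|_E\quad\text{on }U.
$$
So $s_U$ has bounded variation, with jump set $E\cap U$. The jump set of $\rho_U/\sqrt q$ is $\Gamma\cap U$. Hence that of $s$ is $E\triangle\Gamma$, which has finite length. Finitely many points are removable for bounded functions of bounded variation, so $\Omega$ has finite perimeter. Thus $E=\partial^*\Omega\triangle\Gamma$ up to a null set.

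Conversely, let $\mu$ have the stated form. Let $q$ be the monic polynomial with simple zeros at the $2m$ endpoints of $\Gamma$, and put
$$
X=(1-2\cdot1_\Omega)\sqrt q,\qquad Y=1/X=X/q,\qquad\varrho=|q|^{1/2}.
$$
Reversing the last computation, we find $\bar\partial X=\pi X_1\mu$ and $\bar\partial Y=\pi v\mu$ away from the zeros, where $|X_1|=\varrho/|h|$ and $v=X_1/q$. The zeros contribute nothing, since $Y$ grows only like the distance to them to the power $-1/2$. By (F1),
\begin{equation}\label{distribution}
\mu\{\varrho<t\}\lesssim t^2,
\end{equation}
so $v\in L^{p'}(\mu)$. Thus $X\in\KK^p$ and $Y\in\KK^{p'}$, by Liouville's theorem. From $(X^2)_1=0$ we get $X_0=0$, and then $qY_0=X_0$ gives $Y_0=0$. So (i) and (ii) hold, with $\kappa_1=m$.

Condition (iii) says that $\varrho\,C\varrho^{-1}$ is bounded on $L^p(\mu)$. Since $\varrho^2$ is Lipschitz on $\supp\mu$, the kernel of $\varrho\,C\varrho^{-1}-C$ is at most a constant times
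$$
k(x,y)=\frac1{\varrho(y)(\varrho(x)+\varrho(y))}.
$$
As $p>2$, we can choose $\alpha$ with $1/p<\alpha<\min(2/p,1/p')$. By \eqref{distribution},
$$
\int k(x,y)\varrho(y)^{-\alpha p'}d\mu(y)\lesssim\varrho(x)^{-\alpha p'},\qquad
\int k(x,y)\varrho(x)^{-\alpha p}d\mu(x)\lesssim\varrho(y)^{-\alpha p}.
$$
Schur's test gives (iii). Hence $C$ is Fredholm of index $-m$.
\end{proof}

\end{document}
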